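\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SInd}{\mathrm{SInd}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\spanning}{\textnormal{-span}}
\newcommand{\larc}[1]{\overset{#1}{\frown}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }

\allowdisplaybreaks[1]

\begin{document}

\title{Superinduction by counting fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supercharacters of the group $U_n$ of unipotent upper-triangular matrices over a finite field are indexed by labeled set-partitions. Marberg and Thiem showed that superinduction from $U_m$ to $U_n$ agrees with induction, and that it is computed by a recursive Pieri-type product on set-partitions. This paper gives a short proof of both facts, starting from the definition of a supercharacter. We first derive their three criteria for superinduction to equal induction from a single condition on orbits. We then show that each stage of their recursion is multiplication by a function that counts fixed vectors, which reduces the Pieri rule to one change of variables.
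\end{abstract}

\section{Introduction}

No workable description is known for the irreducible characters of the finite unipotent upper-triangular groups $U_n$. C.~Andr\'e \cite{An95,An02} and N.~Yan \cite{Ya06} found that certain sums of these characters, now called supercharacters, are much better behaved. They are indexed by labeled set-partitions of $\{1,2,\ldots,n\}$, and operations on them often turn into rules for moving arcs.

In \cite{DI08}, P.~Diaconis and M.~Isaacs extended the construction to algebra groups and introduced superinduction, an adjoint to restriction that need not preserve characters. E.~Marberg and N.~Thiem \cite{MT09} gave three conditions under which superinduction is ordinary induction, and proved the Pieri rule
\begin{equation}\label{Pieri}
\SInd_{U_m}^{U_n}(\chi^\mu)=\Ind_{U_m}^{U_n}(\chi^\mu)=\chi^\mu\ast_1\chi^{\{m+1\}}\ast_1\cdots\ast_1\chi^{\{n\}},
\end{equation}
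where $\ast_1$ belongs to a recursively defined family of products $\ast_i$. Their proof builds an explicit model of the induced module, picks a ``left minimal'' functional in each summand, and follows these functionals through a sequence of row and column reductions.

This paper replaces those steps with an interpretation of the whole family of products. We show that
\begin{equation}\label{Idea}
\chi^\mu\ast_i\chi^{\{k\}}=\chi^\mu\,\pi_{ik},
\end{equation}
where $\pi_{ik}(g)$ counts the vectors with last coordinate $1$ that are fixed by the diagonal block of $g$ on the indices $i,\ldots,k$. Since $\pi_{1n}$ is the permutation character of $U_n$ on the cosets of $U_{n-1}$, the Pieri rule follows. The proof of (\ref{Idea}) is a pointwise computation. It uses no supermodules, row reduction, character table or inner products, and it quotes no result about supercharacters.

Section 2 fixes notation. Section 3 proves the three criteria \cite[Theorems 3.1--3.3]{MT09} together. Section 4 proves (\ref{Idea}) and (\ref{Pieri}), which is \cite[Theorem 4.2 and Corollary 4.2]{MT09}; the argument consists of Lemmas \ref{Factor} and \ref{Identities} and Theorem \ref{Main}. The rule for the second embedding of $U_{n-1}$, and the restriction rule of N.~Thiem and V.~Venkateswaran \cite{TV09}, then take a few more lines.

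The closest earlier work besides \cite{MT09} is that of Thiem \cite{Th10} and M.~Ly \cite{Ly19}. Thiem writes superinduced supercharacters as twisted super-permutation characters and gives a procedure for decomposing tensor products, building on the character table of $U_n$ and on restriction formulas. Ly uses those formulas to obtain a closed restriction rule for the unlabeled theory, and reaches induction through Frobenius reciprocity. The idea of factoring into arcs and resolving conflicts between them therefore comes from earlier work, and so does the content of our two lemmas. The factorization is due to Andr\'e and Yan \cite[Theorem 7.1]{Ya06}, our sums over fixed vectors are a form of Yan's trace formula \cite[Section 2]{Ya06}, and Lemma \ref{Identities} amounts to their rule for multiplying two arcs with a common left endpoint (see \cite[Lemma 4.6]{Th10}). What we add is the interpretation (\ref{Idea}) and direct proofs of these ingredients. Keeping $\pi_{ik}$ unexpanded is what makes the tensor product rule a single substitution and the recursion a single induction.

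\section{Preliminaries}

This section recalls algebra groups, their supercharacters, and the set-partitions that index the supercharacters of $U_n$.

\subsection{Algebra groups and pattern groups}

An \emph{algebra group} is a group $G=1+\fkn$, where $\fkn$ is a finite-dimensional nilpotent associative $\FF_q$-algebra. The main example is $U_n=1+\fkn_n$, where $\fkn_n$ consists of the strictly upper-triangular $n\times n$ matrices. For $m\leq n$, we place $U_m$ in the upper left corner of $U_n$.

Let $\cP$ be a partial order on $\{1,2,\ldots,n\}$ contained in the usual order. The matrices supported on the pairs $(i,j)$ with $i<j$ in $\cP$ form a subalgebra $\fkn_\cP$, and $U_\cP=1+\fkn_\cP$ is a \emph{pattern group}.

\subsection{Superclasses and supercharacters}

The \emph{superclasses} of $G=1+\fkn$ are the sets $1+GXG$ with $X\in\fkn$, and a \emph{superclass function} is a function constant on each of them. The group also acts on the dual space $\fkn^*$, by $(x\lambda y)(X)=\lambda(x^{-1}Xy^{-1})$. Fix a nontrivial homomorphism $\theta:\FF_q^+\rightarrow\CC^\times$. The \emph{supercharacter} of $\lambda\in\fkn^*$ is the superclass function
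\begin{equation}\label{Definition}
\chi^\lambda(1+X)=\frac{|G\lambda|}{|G\lambda G|}\sum_{\nu\in G\lambda G}\theta(\nu(X))=\frac{|G\lambda|}{|G|^2}\sum_{x,y\in G}\theta\big(\lambda(xXy)\big).
\end{equation}
In \cite{MT09} the sum runs over the orbit of $-\lambda$, which amounts to replacing $\theta$ by $\overline{\theta}$. Recall that $\sum_{t\in\FF_q}\theta(tc)$ equals $q$ if $c=0$ and equals $0$ otherwise.

\subsection{$\FF_q$-labeled set-partitions}

An \emph{arc} $i\larc{t}k$ consists of integers $1\leq i<k\leq n$ and a label $t\in\FF_q^\times$. It \emph{starts} at $i$ and \emph{ends} at $k$. An \emph{$\FF_q$-labeled set-partition} is a set of arcs, no two of which start at the same point or end at the same point; its parts are the connected components of the resulting graph on $\{1,2,\ldots,n\}$. Write $\cS_n(q)$ for the set of these, so that $\cS_{n-1}(q)\subseteq\cS_n(q)$. We view $\lambda\in\cS_n(q)$ as the functional
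$$\lambda(X)=\sum_{i\larc{t}k\in\lambda}tX_{ik},\qquad\text{for $X\in\fkn_n$.}$$
Each supercharacter of $U_n$ is $\chi^\lambda$ for exactly one such $\lambda$ \cite{Ya06}, although the proofs below do not need this.

\section{Superinduction}

This section gives one condition for superinduction to equal induction, and deduces the three conditions of \cite{MT09} from it.

Let $H=1+\fkh$ and $G=1+\fkn$, where $\fkh$ is a subalgebra of $\fkn$. Given a superclass function $\chi$ of $H$, define $f:\fkn\rightarrow\CC$ by $f(X)=\chi(1+X)$ for $X\in\fkh$ and $f(X)=0$ otherwise. By definition,
\begin{align*}
\SInd_H^G(\chi)(1+X)&=\frac{1}{|G||H|}\sum_{x,y\in G}f(xXy),\\
\Ind_H^G(\chi)(1+X)&=\frac{1}{|H|}\sum_{y\in G}f(y^{-1}Xy).
\end{align*}
The next theorem isolates the property that drives the computation in \cite[Theorem 3.1]{MT09}.

\begin{theorem}\label{Criterion}
If $GY\subseteq HYH$ for all $Y\in\fkh$, then $\SInd_H^G(\chi)=\Ind_H^G(\chi)$ for every superclass function $\chi$ of $H$.
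\end{theorem}

\begin{proof}
A left $G$-orbit in $\fkn$ either misses $\fkh$ or lies in a single set $HYH$ with $Y\in\fkh$. In both cases $f$ is constant on it. Hence $f(xXy)=f(y^{-1}Xy)$ for all $x,y\in G$, and the two formulas agree.
\end{proof}

\begin{corollary}[{\cite[Theorems 3.1--3.3]{MT09}}]\label{ThreeCriteria}
Superinduction from $H$ to $G$ equals induction in each of the following cases.
\begin{enumerate}
\item[(a)] Distinct superclasses of $H$ lie in distinct superclasses of $G$, and $G\fkh\subseteq\fkh$.
\item[(b)] $G=H\ltimes K$ are pattern groups, and $(k-1)\fkh=0$ for all $k\in K$.
\item[(c)] $H=U_\cP$ and $G=U_\cR$, and $Z\fkn_\cR=0$ for every $Z\in\fkn_\cR$ that vanishes at all $(i,j)$ with $i<j$ in $\cP$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x\in G$ and $Y\in\fkh$. We check that $xY\in HYH$.

(a) The elements $1+xY$ and $1+Y$ lie in $H$ and share a superclass of $G$, so they share a superclass of $H$.

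(b) Write $x=kh$ with $k\in K$ and $h\in H$. Since $hY\in\fkh$, we have $xY=hY$.

(c) Separating the entries of $x$ gives $x=h+Z$, with $h\in H$ and $Z$ as in the statement. Again $xY=hY$.
\end{proof}

\runin{Remark} Passing to the opposite algebra leaves both $\SInd$ and $\Ind$ unchanged, so the right-handed versions of these statements hold as well.

\runin{Example} If $x\in U_n$ and $Y\in\fkn_m$, then $xY=hY$, where $h\in U_m$ is the upper left corner of $x$. Thus
\begin{equation}\label{SIndIsInd}
\SInd_{U_m}^{U_n}=\Ind_{U_m}^{U_n}\qquad\text{on superclass functions.}
\end{equation}

\section{Superinduction for $U_n$}

This section writes the supercharacters of $U_n$ as sums over fixed vectors, and reads off the Pieri rule from two identities between these sums.

\subsection{Fixed vectors}

Let $e_1,\ldots,e_n$ be the standard basis of the column space $\FF_q^n$. For $g=1+X\in U_n$ and $1\leq i\leq k\leq n$, let
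$$F_{ik}=\big\{v\in e_k+\FF_q\spanning\{e_i,\ldots,e_{k-1}\}\ \big|\ (Xv)_r=0\text{ for all $r\geq i$}\big\}.$$
The conditions with $r\geq k$ hold automatically, so $F_{kk}=\{e_k\}$. Define functions on $U_n$ by
$$\pi_{ik}(g)=|F_{ik}|\qquad\text{and}\qquad \psi_{ik}^t(g)=\sum_{v\in F_{i+1,k}}\theta\big(t(Xv)_i\big),$$
where in the second formula $i<k$ and $t\in\FF_q$.

\begin{lemma}\label{Factor}
For $\lambda\in\cS_n(q)$,
$$\chi^\lambda=\prod_{i\larc{t}k\in\lambda}\psi_{ik}^t.$$
\end{lemma}

\begin{proof}
Let $x,y\in U_n$ and $i\larc{t}k\in\lambda$. Since $X$ is strictly upper-triangular,
\begin{equation}\label{Entry}
(xXy)_{ik}=(Xv)_i+\sum_{i<r<k}x_{ir}(Xv)_r,\qquad\text{where}\quad v=e_k+\sum_{i<r<k}y_{rk}e_r.
\end{equation}
This involves only row $i$ of $x$ and column $k$ of $y$. Distinct arcs use distinct rows and distinct columns, so the average of $\theta(\lambda(xXy))$ over $x$ and $y$ is the product over the arcs of the averages of $\theta(t(xXy)_{ik})$. For one arc, averaging over the $x_{ir}$ leaves $\theta(t(Xv)_i)$ if $v\in F_{i+1,k}$, and $0$ otherwise. Averaging next over $v$ gives $\psi_{ik}^t(1+X)/q^{k-i-1}$.

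It remains to compute the factor $|U_n\lambda|$ in (\ref{Definition}). By (\ref{Entry}) with $y=1$, the functional $X\mapsto\lambda(xX)$ depends only on the entries $x_{ir}$ with $i\larc{t}k\in\lambda$ and $i<r<k$. It also determines them, since its coefficient of $X_{rk}$ is $tx_{ir}$. Therefore
\begin{equation}\label{Degree}
|U_n\lambda|=\prod_{i\larc{t}k\in\lambda}q^{k-i-1},
\end{equation}
which cancels the denominators.
\end{proof}

The value $\psi_{ik}^t(g)$ depends only on the upper left $k\times k$ corner of $g$. Hence for $\mu\in\cS_{n-1}(q)$, the supercharacter $\chi^\mu$ of $U_n$ restricts to the supercharacter $\chi^\mu$ of $U_{n-1}$, and we use one symbol for both.

\begin{lemma}\label{Identities}
Let $1\leq i<k\leq n$.
\begin{enumerate}
\item[(a)] $\pi_{ik}=\pi_{i+1,k}+\sum_{t\in\FF_q^\times}\psi_{ik}^t$.
\item[(b)] If $i<j<k$ and $s,t\in\FF_q^\times$, then $\psi_{ij}^s\,\psi_{ik}^t=\pi_{i+1,j}\,\psi_{ik}^t$.
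\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\pi_{i+1,k}=\psi_{ik}^0$, the right side at $1+X$ is $q$ times the number of $v\in F_{i+1,k}$ with $(Xv)_i=0$. The elements of $F_{ik}$ are exactly the vectors $v+ce_i$ with $v$ of this kind and $c\in\FF_q$.

(b) The left side at $1+X$ is
$$\sum_{v\in F_{i+1,j}}\ \sum_{w\in F_{i+1,k}}\theta\Big(t\big(X(w+t^{-1}sv)\big)_i\Big).$$
Each $v$ lies in the span of $e_{i+1},\ldots,e_{k-1}$ and has $(Xv)_r=0$ for $r>i$. Thus $w\mapsto w+t^{-1}sv$ permutes $F_{i+1,k}$, and every inner sum equals $\psi_{ik}^t(1+X)$.
\end{proof}

\subsection{The Pieri rule}

We now recall the product of \cite{MT09}. Let $1\leq i\leq k\leq n$, and suppose that no arc of $\mu\in\cS_n(q)$ ends at $k$. For $i<k$ and $t\in\FF_q^\times$, obtain $\mu_t\in\cS_n(q)$ from $\mu$ by deleting the arc that starts at $i$, if there is one, and adding $i\larc{t}k$. Set $\mu\ast_k\{k\}=\mu$, and for $i<k$ define the formal sum
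$$\mu\ast_i\{k\}=\begin{cases}
q\,(\mu\ast_{i+1}\{k\}), & \text{if $i\larc{s}l\in\mu$ with $l>k$,}\\[4pt]
\displaystyle\mu\ast_{i+1}\{k\}+\sum_{t\in\FF_q^\times}\mu_t\ast_{i+1}\{j\}, & \text{if $i\larc{s}j\in\mu$ with $j<k$,}\\[4pt]
\displaystyle\mu\ast_{i+1}\{k\}+\sum_{t\in\FF_q^\times}\mu_t, & \text{if no arc of $\mu$ starts at $i$.}
\end{cases}$$
In the middle case no arc of $\mu_t$ ends at $j$, so every product on the right is defined. Replacing each $\lambda$ in $\mu\ast_i\{k\}$ by $\chi^\lambda$ gives a function denoted $\chi^\mu\ast_i\chi^{\{k\}}$, and this operation is extended linearly in its first argument.

\runin{Remark} The definition in \cite{MT09} has one more clause, for an arc from $i$ to $k$. By the observation just made, that clause is never reached from $\mu\ast_1\{n\}$ with $\mu\in\cS_{n-1}(q)$.

\begin{theorem}\label{Main}
\hfill
\begin{enumerate}
\item[(a)] If $1\leq i\leq k\leq n$ and no arc of $\mu\in\cS_n(q)$ ends at $k$, then
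$$\chi^\mu\ast_i\chi^{\{k\}}=\chi^\mu\,\pi_{ik}.$$
\item[(b)] If $\mu\in\cS_{n-1}(q)$, then
$$\Ind_{U_{n-1}}^{U_n}(\chi^\mu)=\chi^\mu\ast_1\chi^{\{n\}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use induction on $k-i$, starting from $\pi_{kk}=1$. For $i<k$, Lemma \ref{Identities}(a) gives
$$\chi^\mu\pi_{ik}=\chi^\mu\pi_{i+1,k}+\sum_{t\in\FF_q^\times}\chi^\mu\psi_{ik}^t.$$
Factor $\chi^\mu$ by Lemma \ref{Factor}. If an arc of $\mu$ starts at $i$, apply Lemma \ref{Identities}(b) to its factor and $\psi_{ik}^t$. The result is
$$\chi^\mu\psi_{ik}^t=\begin{cases}
\chi^\mu\,\pi_{i+1,k}, & \text{if $i\larc{s}l\in\mu$ with $l>k$,}\\
\chi^{\mu_t}\,\pi_{i+1,j}, & \text{if $i\larc{s}j\in\mu$ with $j<k$,}\\
\chi^{\mu_t}, & \text{if no arc of $\mu$ starts at $i$.}
\end{cases}$$
Thus $\chi^\mu\pi_{ik}$ satisfies the recursion that defines $\chi^\mu\ast_i\chi^{\{k\}}$.

(b) The stabilizer of $e_n$ in $U_n$ is $U_{n-1}$, and its orbit is $e_n+\FF_q\spanning\{e_1,\ldots,e_{n-1}\}$. The points of this orbit fixed by $g$ form $F_{1n}$, so $\Ind_{U_{n-1}}^{U_n}(1)=\pi_{1n}$. Since $\chi^\mu$ is the restriction of a class function of $U_n$, it comes out of the sum defining induction:
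$$\Ind_{U_{n-1}}^{U_n}(\chi^\mu)=\chi^\mu\,\Ind_{U_{n-1}}^{U_n}(1)=\chi^\mu\pi_{1n}.$$
Now apply (a).
\end{proof}

\runin{Example} Let $n=5$ and $\mu=\{1\larc{a}3,\,2\larc{b}4\}$. With $s$ and $t$ running over $\FF_q^\times$,
\begin{align*}
\mu\ast_1\{5\}&=\mu\ast_3\{5\}+\sum_t\{1\larc{a}3,\,2\larc{t}5\}\ast_3\{4\}+\sum_t\{1\larc{t}5,\,2\larc{b}4\}\ast_2\{3\}\\
&=\mu+\sum_t\big(\mu\cup\{4\larc{t}5\}\big)+\sum_t\big(\mu\cup\{3\larc{t}5\}\big)+\sum_t\{1\larc{a}3,\,2\larc{t}5\}\\
&\qquad+\sum_{s,t}\{1\larc{a}3,\,2\larc{t}5,\,3\larc{s}4\}+q\sum_t\{1\larc{t}5,\,2\larc{b}4\}.
\end{align*}
By (\ref{Degree}), the degrees add up to $q^2+(q-1)(q^2+q^3+q^4+q^5)=q^6$, which is $|U_5:U_4|\,\chi^\mu(1)$.

\medskip

Transitivity of induction and (\ref{SIndIsInd}) now give the full rule, with the products taken from left to right.

\begin{corollary}
For $m\leq n$ and $\mu\in\cS_m(q)$,
$$\SInd_{U_m}^{U_n}(\chi^\mu)=\Ind_{U_m}^{U_n}(\chi^\mu)=\chi^\mu\ast_1\chi^{\{m+1\}}\ast_1\cdots\ast_1\chi^{\{n\}}.$$
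\end{corollary}

\subsection{The reflected embedding and restriction}

Let $\dagger$ denote reflection of matrices in the antidiagonal, and also the reflection $i\mapsto n+1-i$ of set-partitions. It is an anti-automorphism of $\fkn_n$ with $\lambda^\dagger(X^\dagger)=\lambda(X)$, and it preserves the product in (\ref{Degree}). Hence (\ref{Definition}) gives $\chi^{\lambda^\dagger}(g^\dagger)=\chi^\lambda(g)$. If $j\leq l$ and no arc of $\mu$ starts at $j$, then the second product of \cite{MT09} is the mirror image of the first,
$$\{j\}\ast_l\mu=\big(\mu^\dagger\ast_{n+1-l}\{n+1-j\}\big)^\dagger.$$
Anti-automorphisms commute with induction, so reflecting Theorem \ref{Main}(b) and (\ref{SIndIsInd}) gives the following.

\begin{corollary}[{\cite[Corollary 4.4]{MT09}}]
Let $U_{n-1}^\dagger$ be the copy of $U_{n-1}$ in the lower right corner of $U_n$. If $\mu$ is an $\FF_q$-labeled set-partition of $\{2,\ldots,n\}$, then
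$$\SInd_{U_{n-1}^\dagger}^{U_n}(\chi^\mu)=\Ind_{U_{n-1}^\dagger}^{U_n}(\chi^\mu)=\chi^{\{1\}}\ast_n\chi^\mu.$$
\end{corollary}

The same product describes restriction. We saw after Lemma \ref{Factor} that $\chi^\lambda$ restricts to $\chi^\lambda$ when no arc ends at $n$, so only one case remains.

\begin{corollary}[{\cite{TV09}}]
If $\lambda=\mu\cup\{i\larc{t}n\}\in\cS_n(q)$ with $\mu\in\cS_{n-1}(q)$, then
$$\Res_{U_{n-1}}^{U_n}(\chi^\lambda)=\chi^{\{i\}}\ast_{n-1}\chi^\mu.$$
\end{corollary}

\begin{proof}
Expand $\pi_{ik}$ in Theorem \ref{Main}(a) by repeated use of Lemma \ref{Identities}(a), and reflect. This shows that whenever no arc of $\mu$ starts at $j$,
$$\chi^{\{j\}}\ast_l\chi^\mu=\chi^\mu\bigg(1+\sum_{j<r\leq l}\ \sum_{c\in\FF_q^\times}\psi_{jr}^c\bigg).$$
Now let $1+X\in U_{n-1}$, so that $Xe_n=0$. Every element of $F_{i+1,n}$ other than $e_n$ is uniquely $e_n+cv$ with $c\in\FF_q^\times$, $i<r<n$ and $v\in F_{i+1,r}$, and all such vectors occur. Thus $\psi_{in}^t$ restricts to the sum in parentheses with $j=i$ and $l=n-1$. Since $\chi^\lambda=\chi^\mu\psi_{in}^t$, the result follows.
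\end{proof}

\end{document}
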